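\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}{Question}

\title[Sums of torus knots and alternating knots]{On the nonorientable four-ball genus of sums of torus knots and alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that large torus knots absorb alternating knots. If $J$ is any alternating knot with fewer than $n$ crossings, $n\ge 2$, then $T_{2n-1,2n}\# J$ has the same smooth nonorientable four-ball genus as $T_{2n-1,2n}$, namely $n-1$. For an arbitrary knot $J$ and large $n$, the two genera differ by at most the Turaev genus of $J$. Consequently, every concordance homomorphism that bounds the nonorientable four-ball genus and is sharp on these torus knots also bounds the Turaev genus. The proofs rest on a normal form: a link with a connected alternating diagram with $c$ crossings is the plat closure of a conjugate of the periodic braid $\sigma_1\cdots\sigma_{2c-1}$.
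\end{abstract}
\maketitle

\section{Introduction}

For a knot $K\subset S^3$, let $\gamma_4(K)$ be the least value of $b_1(F)$ over all smooth connected nonorientable surfaces $F\subset B^4$ with boundary $K$. This is the \emph{nonorientable $4$-ball genus} of Murakami and Yasuhara \cite{MY}.

Much of the work on $\gamma_4$ concerns torus knots. A \emph{pinch move} on $T_{p,q}$ is a band move between adjacent strands along a band that lies in the Heegaard torus, and the \emph{pinch number} $\vartheta(T_{p,q})$ counts the pinch moves needed to reach the unknot. Batson \cite{Bat} proved that $\gamma_4(T_{2n-1,2n})=\vartheta(T_{2n-1,2n})=n-1$ for $n\ge2$. As a nonorientable analogue of the Milnor conjecture, he proposed that $\gamma_4=\vartheta$ for all nontrivial torus knots. Jabuka and Van Cott \cite{JVC} confirmed this for many families, and Lobb \cite{Lob} and Longo \cite{Lon} found counterexamples. Binns, Kang, Simone and Tru\"ol \cite{BKST} then used involutive knot Floer homology to compute $\gamma_4$ for half of Longo's examples. Further counterexamples and obstructions appear in \cite{Sin} and \cite{Jo}.

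The counterexamples show that a minimal surface for a torus knot need not be built from pinch moves. In this article we show that there is a great deal of freedom even when the pinch surface is minimal. We will:
\begin{itemize}
\item show that a run of $c$ parallel pinch moves can be replaced by $c$ other band moves which, at no extra cost, tie in any prescribed alternating knot with at most $c$ crossings (Theorem \ref{thm:bands});
\item use this to compute $\gamma_4$ exactly for the sum of any alternating knot with suitable torus knots (Theorem \ref{thm:main});
\item and extend the computation to all knots, with an error bounded by the Turaev genus (Theorem \ref{thm:turaev}).
\end{itemize}
These results fall short of determining $\gamma_4$ for all torus knots. In particular, they do not settle Questions \ref{q:gap} and \ref{q:odd} below. What is new is the construction of the surfaces; the matching lower bound is due to Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS2}.

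We work with the torus knots $T_{p,q}$ for which
\begin{equation}\label{eq:family}
p\ge 3\text{ is odd},\qquad q>0,\qquad q\equiv p+1\ \text{ or }\ 2p-1\pmod{2p}.
\end{equation}
This family contains Batson's knots, and its members satisfy $\gamma_4(T_{p,q})=\frac{p-1}{2}$; see \cite{JVC} and \cite[Theorem 1.7(a)]{BKST}.

\begin{thm}\label{thm:main}
Let $p,q$ satisfy \eqref{eq:family}, and let $J$ be a knot that has an alternating diagram with at most $\frac{p-1}{2}$ crossings. Then
\[
\gamma_4(T_{p,q}\# J)=\gamma_4(T_{p,q})=\frac{p-1}{2}.
\]
\end{thm}

\begin{rem}
The knot $J$ may be composite, and nothing is assumed about its signature, Arf invariant or linking form. Some condition on $J$ is needed, since $\gamma_4(T_{3,4}\# T_{2,5})=2$ (Example \ref{ex:needed}). On the other hand, one torus knot can absorb infinitely many alternating knots: $\gamma_4(T_{5,6}\# J)=2$ for every amphichiral two-bridge knot $J$ (Example \ref{ex:amph}).
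\end{rem}

For general knots, write $\nu=\upsilon-\sigma/2$, where $\upsilon$ is the upsilon invariant \cite{OSS1,OSS2} and $\sigma$ is the signature. The Turaev genus $g_T$ is recalled in Section \ref{subsec:turaev}; it vanishes for alternating diagrams.

\begin{thm}\label{thm:turaev}
Let $p,q$ satisfy \eqref{eq:family}, and let $K$ be a knot that has a diagram of Turaev genus $g$ with at most $\frac{p-1}{2}$ crossings. Then
\[
-g\ \le\ \nu(K)\ \le\ \gamma_4(T_{p,q}\# K)-\frac{p-1}{2}\ \le\ g.
\]
\end{thm}

This restricts every additive invariant that is strong enough to prove Batson's theorem.

\begin{cor}\label{cor:hom}
Let $\phi$ be a real-valued homomorphism on the smooth concordance group such that $\phi\le\gamma_4$ and $\phi(T_{2n-1,2n})=n-1$ for infinitely many $n$. Then $|\phi(K)|\le g_T(K)$ for every knot $K$. In particular, $\phi$ vanishes on alternating knots.
\end{cor}

\begin{rem}
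For $\phi=\nu$, the conclusion also follows by applying the inequalities of \cite{OSS2}, which involve the normal Euler number, to two state surfaces; compare \cite{DL,JKK,KPSR}. Corollary \ref{cor:hom} assumes no relation between $\phi$ and the normal Euler number. In the orientable setting, the counterpart of these results is the theorem of Feller, Lewark and Lobb \cite{FLL} that alternating knots are \emph{squeezed}, that is, they occur as slices of genus-minimizing cobordisms between torus knots.
\end{rem}

\subsection{Replacing pinch moves}\label{subsec:introbands}
Here $T_{r,s}$ denotes the simple closed curve of class $(r,s)$ on the Heegaard torus, for any coprime integers $r,s$. The upper bounds above come from the following theorem.

\begin{thm}\label{thm:bands}
Let $(p,q)=(r,s)+2c\,(a,b)$, where $c\ge1$ and $rb-sa=\pm1$. Let $L$ be a link that has a connected alternating diagram with at most $c$ crossings. Then $c$ band moves, the first of which is nonorientable, turn $T_{p,q}$ into a connected sum of $T_{r,s}$ and $L$.
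\end{thm}

We attach bands across a family of parallel strands and slide the resulting caps around a solid torus. This idea comes from the examples of Lobb \cite{Lob} and Longo \cite{Lon}; Longo uses nested bands and arrives at certain two-bridge knots. The new ingredient is the following normal form. Let $\delta_m=\sigma_1\sigma_2\cdots\sigma_{m-1}$ in the braid group $B_m$.

\begin{thm}\label{thm:plat}
If a link has a connected alternating diagram with $c\ge1$ crossings, then it is the plat closure of $\beta^{-1}\delta_{2c}\,\beta$ for some $\beta\in B_{2c}$.
\end{thm}

\begin{rem}
Theorem \ref{thm:bands} gives one explanation for the failure of Batson's conjecture. If $p$ is even and $2k\pm1\le\frac{p-2}{2}$, then it provides $\frac{p-2}{2}$ band moves from $T_{p,kp\pm1}$ to the slice knot $T_{2,2k\pm1}\#-T_{2,2k\pm1}$. For $kp\pm1>p$, the pinch number is $\frac p2$ \cite[Lemma 2.9]{BKST}. This argument saves just one band, because the only nontrivial alternating torus knots have two strands.
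\end{rem}

\subsection{Questions}
The first two questions were asked in \cite{Lon} and \cite{BKST}, respectively. The third is suggested by Theorem \ref{thm:main}.

\begin{qn}\label{q:gap}
Is $\vartheta(T_{p,q})-\gamma_4(T_{p,q})$ unbounded?
\end{qn}

\begin{qn}\label{q:odd}
Can Batson's conjecture fail when both parameters are odd?
\end{qn}

\begin{qn}
If $K$ is quasi-alternating, is $\gamma_4(T_{2n-1,2n}\# K)=n-1$ for all large $n$?
\end{qn}

\subsection*{Organization.}
Section \ref{sec:background} collects what we need about lower bounds, band moves and the Turaev genus. In Section \ref{sec:calculations} we derive Theorems \ref{thm:main} and \ref{thm:turaev} and Corollary \ref{cor:hom} from Theorem \ref{thm:bands}. Section \ref{sec:plat} contains the proof of Theorem \ref{thm:plat}, and Section \ref{sec:bands} that of Theorem \ref{thm:bands}.

\section{Background on the nonorientable $4$-ball genus}\label{sec:background}

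We write $-K$ for the mirror image of $K$ with its orientation reversed. Our sign conventions are $\sigma(T_{2,3})=-2$ and $\upsilon(T_{2,3})=-1$.

\subsection{The lower bound}

\begin{lem}[{\cite{OSS1}, \cite[Theorem 1.2]{OSS2}}]\label{lem:OSS}
The invariant $\nu=\upsilon-\sigma/2$ is a homomorphism on the smooth concordance group. It vanishes on alternating knots, and $|\nu(K)|\le\gamma_4(K)$ for every knot $K$.
\end{lem}

The next computation is known \cite{JVC}. We include it because its sign matters for connected sums.

\begin{lem}\label{lem:values}
If $p,q$ satisfy \eqref{eq:family}, then $\nu(T_{p,q})=\frac{p-1}{2}$.
\end{lem}

\begin{proof}
For coprime positive integers $m,\ell$, the formulas of \cite{OSS1,FK} give
\[
\upsilon(T_{m,\ell+m})=\upsilon(T_{m,\ell})-\lfloor m^2/4\rfloor .
\]
By \cite{GLM}, we have $\sigma(T_{m,\ell+2m})=\sigma(T_{m,\ell})-(m^2-1)$ for odd $m$, and for $\ell<m$,
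\[
\sigma(T_{m,\ell})+\sigma(T_{m,2m-\ell})=
\begin{cases}
-(m^2-1)&\text{if $m$ is odd,}\\
-(m^2-2)&\text{if $m$ is even.}
\end{cases}
\]
Since $p$ is odd, $\nu(T_{p,q})$ therefore depends only on $q$ modulo $2p$.

Induction with $\ell=m-1$ shows that $\sigma(T_{m,m+1})$ equals $-m^2/2$ for even $m$ and $-(m-1)(m+3)/2$ for odd $m$. Taking $\ell=1$ gives $\sigma(T_{p,2p-1})=-(p^2-1)$. Hence
\begin{align*}
\nu(T_{p,p+1})&=-\frac{p^2-1}{4}+\frac{(p-1)(p+3)}{4}=\frac{p-1}{2},\\
\nu(T_{p,2p-1})&=-\frac{p^2-1}{4}-\frac{(p-1)^2}{4}+\frac{p^2-1}{2}=\frac{p-1}{2}.\qedhere
\end{align*}
\end{proof}

\subsection{Band moves}
A \emph{band move} on an unoriented link is surgery along an embedded rectangle that meets the link in two opposite sides. The reverse of a band move is again a band move. A band move on a knot is \emph{nonorientable} if its trace in $S^3\times[0,1]$ is nonorientable. In a sequence of band moves, the intermediate links may have any number of components.

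\begin{lem}\label{lem:trace}
Let $T$ be a torus knot. Suppose that $h$ band moves, the first of which is nonorientable, turn $T$ into the underlying unoriented knot of $-K$. Then $\gamma_4(T\# K)\le h$.
\end{lem}

\begin{proof}
We may assume that all bands and isotopies avoid a small ball meeting $T$ in a trivial arc. Tie $K$ into this arc. There are two directions in which to do so, and both produce $T\# K$ because $T$ is invertible. For one of the two directions, the band moves end at the slice knot $-K\# K$.

The trace of the moves is obtained from an annulus by attaching $h$ bands, so it is connected and has Euler characteristic $-h$. It is nonorientable because of the first band. Capping it with a slice disk gives a nonorientable surface with boundary $T\# K$ and first Betti number $h$.
\end{proof}

\subsection{The Turaev genus}\label{subsec:turaev}
Let $D\subset S^2$ be a connected link diagram with $c$ crossings, and let $s_A$ and $s_B$ be the numbers of circles in its all-$A$ and all-$B$ smoothings. The \emph{Turaev genus} of $D$ is the nonnegative integer
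\[
g_T(D)=\tfrac12\,(c+2-s_A-s_B).
\]
It is unchanged by mirroring, is additive under connected sum of diagrams, and is zero if $D$ is alternating. The Turaev genus of a knot is the minimum over its diagrams. We use the following result of Kim on surgery along what he calls a cutting arc.

\begin{lem}[{\cite[Section 3]{Kim}}]\label{lem:kim}
Let $D$ be a connected, prime, non-alternating link diagram. Then there is a band move along an arc in a face of $D$ that produces a connected diagram $D'$ with the same crossings and with $g_T(D')=g_T(D)-1$.
\end{lem}

\begin{cor}\label{cor:toalt}
If a link has a connected diagram $D$ with $c$ crossings, then $g_T(D)$ band moves turn it into a link that has a connected alternating diagram with $c$ crossings.
\end{cor}

\begin{proof}
Write $D$ as a connected sum of prime diagrams. If some factor is non-alternating, apply Lemma \ref{lem:kim} to it. The other factors can be confined to small disks that miss the band. The result is a connected diagram with $c$ crossings whose Turaev genus is smaller by one, and we continue by induction.

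If all factors are alternating, then $g_T(D)=0$. Rotating a summand by $\pi$ about the axis through its two ends preserves the link and exchanges over and under along each of its strands. Turning summands over in this way where necessary makes the whole diagram alternating.
\end{proof}

\section{Calculations: Proofs of Theorem \ref{thm:main}, Theorem \ref{thm:turaev}, and Corollary \ref{cor:hom}}\label{sec:calculations}

In this section we assume Theorem \ref{thm:bands}.

\subsection{Sums with an arbitrary knot}

\begin{proof}[Proof of Theorem \ref{thm:turaev}]
Put $c=\frac{p-1}{2}$ and write $q=kp\pm1$. Then
\[
(p,q)=(1,k\pm1)+2c\,(1,k),
\]
the vectors $(1,k\pm1)$ and $(1,k)$ form a basis of $\mathbb Z^2$, and $T_{1,k\pm1}$ is the unknot.

The knot $-K$ has a diagram of Turaev genus $g$ with at most $c$ crossings. By Corollary \ref{cor:toalt}, it is related by $g$ band moves to a link $L$ that has a connected alternating diagram with at most $c$ crossings. Theorem \ref{thm:bands} gives $c$ band moves from $T_{p,q}$ to $L$, the first of which is nonorientable. Together these are $c+g$ band moves from $T_{p,q}$ to $-K$, so Lemma \ref{lem:trace} gives
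\[
\gamma_4(T_{p,q}\# K)\le c+g.
\]
By Lemmas \ref{lem:OSS} and \ref{lem:values},
\[
\gamma_4(T_{p,q}\# K)\ge\nu(T_{p,q})+\nu(K)=c+\nu(K).
\]
In particular $\nu(K)\le g$. The same argument for $-K$ gives $\nu(K)\ge-g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Fix a diagram of $K$ that realizes $g_T(K)$. Choose $n\ge2$ larger than its number of crossings and with $\phi(T_{2n-1,2n})=n-1$. By Theorem \ref{thm:turaev},
\[
n-1+\phi(K)=\phi(T_{2n-1,2n}\# K)\le\gamma_4(T_{2n-1,2n}\# K)\le n-1+g_T(K).
\]
Thus $\phi(K)\le g_T(K)$. Replacing $K$ by $-K$ gives the other inequality.
\end{proof}

\subsection{Sums with an alternating knot}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:turaev} with $g=0$, once to $J$ and once to the unknot.
\end{proof}

\begin{exmp}\label{ex:needed}
The double branched cover of $T_{3,4}\# T_{2,5}$ has first homology $\mathbb Z/3\oplus\mathbb Z/5$. The self-linking of any generator has the form $\pm\frac13\pm\frac15$, which is $\pm\frac{2}{15}$ or $\pm\frac{8}{15}$. By \cite[Corollary 2.7]{MY}, if a knot with square-free determinant $d$ bounds a M\"obius band, then some generator has self-linking $\pm\frac1d$. So this knot bounds no M\"obius band. Each summand bounds one, and hence $\gamma_4(T_{3,4}\# T_{2,5})=2$.
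\end{exmp}

\section{Alternating links as plats of periodic braids}\label{sec:plat}

In this section we prove Theorem \ref{thm:plat}. We first show that a rotation of the sphere carries the underpasses of an alternating diagram to its overpasses, up to isotopy.

Let $D\subset S^2$ be a connected alternating diagram of a link $L$, with $c\ge1$ crossings. Regard $D$ as a $4$-valent graph with $2c$ edges, and let $Z$ be the set of midpoints of the edges. At each crossing, the \emph{underpass} is the part of the under-strand between the two neighboring points of $Z$, and the \emph{overpass} is defined likewise. Since $D$ is alternating, one half of each edge belongs to an underpass and the other half to an overpass. So the union $U$ of the underpasses consists of $c$ disjoint embedded arcs with $\partial U=Z$, and the same holds for the union $O$ of the overpasses. In $S^2\times[0,1]\subset S^3$ we have
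\begin{equation}\label{eq:bridge}
L=(U\times\{0\})\cup(Z\times[0,1])\cup(O\times\{1\}).
\end{equation}
The link type of the right side does not change if $U$ and $O$ are moved by separate isotopies of $S^2$ that fix $Z$.

\begin{lem}\label{lem:circle}
There is a simple closed curve $E\subset S^2$, passing through the points of $Z$ in a cyclic order $z_1,\dots,z_{2c}$, with the following properties.
\begin{enumerate}
\item If the underpass at a crossing joins $z_i$ to $z_j$, then the overpass at that crossing joins $z_{i+1}$ to $z_{j+1}$. Indices are taken modulo $2c$.
\item The underpass and the overpass at each crossing lie in the closure of the same component of $S^2\setminus E$.
\end{enumerate}
\end{lem}

\begin{proof}
Smooth all crossings so that the number of resulting circles is as small as possible. Suppose there were more than one circle. Since $D$ is connected, the two smoothing arcs at some crossing would lie on different circles, and changing the smoothing there would merge them. So there is a single circle $E$, and it runs once along every edge.

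Orient each edge from its over end to its under end. At every crossing, the two half-edges of the underpass then point inward and the two half-edges of the overpass point outward. Each smoothing arc joins a half-edge of the underpass to a half-edge of the overpass. Hence the orientations of the edges fit together to an orientation of $E$. Number the points of $Z$ in this direction.

Suppose the underpass at a crossing joins $z_i$ to $z_j$. Then $E$ arrives at this crossing along the edges containing $z_i$ and $z_j$. It therefore leaves along the edges containing $z_{i+1}$ and $z_{j+1}$. The outgoing half-edges form the overpass, which proves (1).

For (2), take a small disk around the crossing. The two smoothing arcs cut it into three regions, and both strands lie in the closure of the middle one. Outside this disk, the underpass and the overpass are contained in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plat}]
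Identify $S^2$ with $\mathbb C\cup\{\infty\}$, preserving orientation, so that $E$ is the unit circle and $z_j=e^{\epsilon\pi ij/c}$. Either sign $\epsilon=\pm1$ can be arranged, since the two choices differ by the orientation-preserving map $z\mapsto1/z$. Put $\rho_t(z)=e^{\epsilon\pi it/c}z$, so that $\rho_1(z_j)=z_{j+1}$.

Push the interior of each arc of $U$ off $E$, toward the side that contains its crossing, and do the same for $O$. Each of $U$ and $O$ now consists of disjoint properly embedded arcs in the two disks bounded by $E$. We may assume that $\infty\notin U$.

The rotation $\rho_1$ preserves both disks. By Lemma \ref{lem:circle}, the arcs of $\rho_1(U)$ and of $O$ in each disk join the same pairs of boundary points. A system of disjoint properly embedded arcs in a disk is determined by these pairs, up to isotopy relative to the boundary. We may therefore take $O=\rho_1(U)$ in \eqref{eq:bridge}.

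Now apply the map $(z,t)\mapsto(\rho_{-t}(z),t)$, which is isotopic to the identity. It shows that $L$ is isotopic to
\[
(U\times\{0\})\ \cup\ \{(\rho_{-t}(z),t): z\in Z,\ 0\le t\le1\}\ \cup\ (U\times\{1\}).
\]
The middle piece is the braid traced by $2c$ equally spaced points on a circle as they rotate through the angle $2\pi/2c$. Choose $\epsilon$ so that this braid is positive. Its closure in the solid torus is then the $(2c,1)$-curve, which is also the closure of $\delta_{2c}$.

Finally, choose an orientation-preserving diffeomorphism of $\mathbb C$ that carries $U$ to the intervals $[1,2],[3,4],\dots,[2c-1,2c]$, and apply it at every height. The top and bottom pieces become the standard caps and cups of a plat. The middle piece becomes an element of $B_{2c}$ with the same closure in the solid torus as $\delta_{2c}$, that is, a conjugate of $\delta_{2c}$.
\end{proof}

\section{Band moves in a solid torus}\label{sec:bands}

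\subsection{From plats to band moves}

\begin{prop}\label{prop:bands}
Let $(p,q)=(r,s)+2c\,(a,b)$, where $c\ge1$ and $rb-sa=\pm1$. Let $L$ be the plat closure of a conjugate of $\delta_{2c}$. Then $c$ band moves, the first of which is nonorientable, turn $T_{p,q}$ into a connected sum of $T_{r,s}$ and $L$.
\end{prop}

\begin{proof}
Write $K_0=T_{r,s}$ and $K=T_{p,q}$. On the Heegaard torus, $K_0$ meets the curve $T_{a,b}$ transversely in one point. So $K$ is the image of $K_0$ under $2c$ Dehn twists along $T_{a,b}$, in a suitable direction. Let $A$ be an annular neighborhood of $T_{a,b}$ that supports these twists. We can choose coordinates $(t,x)$ on $A=(\mathbb R/\mathbb Z)\times[0,2c]$ in which
\[
K_0\cap A=\{\tfrac12\}\times[0,2c],\qquad
K\cap A=\{(x+\tfrac12,\,x):0\le x\le2c\}.
\]
The two knots agree outside $A$.

Thicken $A$ to a solid torus $V=A\times[-1,1]$, and let $\Delta$ be the meridian disk $\{t=0\}$. The knot $K_0$ misses $\Delta$. The knot $K$ crosses $\Delta$ in the $2c$ points $x=\frac12,\frac32,\dots,2c-\frac12$, always in the same direction.

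Cut $V$ along $\Delta$ to obtain a ball $B=[0,1]\times[0,2c]\times[-1,1]$. Then $K\cap B$ consists of the following segments in the middle rectangle:
\begin{itemize}
\item one from $(\frac12,0)$ to $(1,\frac12)$;
\item one from $(0,i-\frac12)$ to $(1,i+\frac12)$ for each $i=1,\dots,2c-1$;
\item one from $(0,2c-\frac12)$ to $(\frac12,2c)$.
\end{itemize}
The points $(\frac12,0)$ and $(\frac12,2c)$ divide the boundary of the cross-section $\{t=\frac12\}$ into two arcs. Adding either arc joins the last segment to the first. After a small isotopy, the result is a braid on $2c$ strands in which the last strand crosses once in front of, or once behind, each of the others. Let $\alpha\subset\partial B$ be the arc for which these crossings are positive, and let $\delta$ be the resulting braid. It is conjugate to $\delta_{2c}$, so there is a braid $\beta$ such that $L$ is the plat closure of $\beta^{-1}\delta\beta$.

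In a thin product neighborhood of $\Delta$, the knot $K$ is the trivial braid on $2c$ strands. Isotope it there to $\beta\beta^{-1}$, with $\Delta$ between the two factors. For $i=1,\dots,c$, attach a flat band between strands $2i-1$ and $2i$, with its core in $\Delta$. Each band joins two parallel strands that run in the same direction, so the first move is nonorientable. The $c$ moves replace the strands through $\Delta$ by standard caps on one side and standard cups on the other. The resulting link $K'$ misses $\Delta$.

We may now regard $B$ as a ball in $S^3$, by deleting from $V$ a neighborhood of $\Delta$ that misses $K'$ and $K_0$. The links $K'$ and $K_0$ agree outside $B$, they meet $\partial B$ in the two points of $\partial\alpha$, and $K_0\cap B$ is an unknotted arc. Hence $K'$ is a connected sum of $K_0$ and $(K'\cap B)\cup\alpha$. Read from $t=0$ to $t=1$, the latter link consists of the standard cups, the braids $\beta^{-1}$, $\delta$ and $\beta$, and the standard caps. This is $L$.
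\end{proof}

\subsection{Proof of Theorem \ref{thm:bands}}

\begin{proof}
On any edge of a connected alternating diagram, one of the two kinds of Reidemeister I kink keeps the diagram alternating. So $L$ has a connected alternating diagram with exactly $c$ crossings. By Theorem \ref{thm:plat}, it is the plat closure of a conjugate of $\delta_{2c}$, and Proposition \ref{prop:bands} applies.
\end{proof}

Proposition \ref{prop:bands} also applies to some links with far more than $c$ crossings.

\begin{exmp}\label{ex:amph}
Let $J$ be an amphichiral two-bridge knot. Then $J$ has a fraction $m/\ell$ with $\ell^2\equiv-1\pmod m$. Consider the standard surjection $B_4\to PSL_2(\mathbb Z)$ given by
\[
\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
If the image of a braid has first column $\pm(\ell,m)^T$, then its plat closure is the two-bridge knot with fraction $\pm m/\ell$, which is $J$ for either sign. The image of $\delta_4$ and the matrix
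\[
M=\begin{pmatrix}\ell&-(\ell^2+1)/m\\ m&-\ell\end{pmatrix}
\]
both have determinant one and trace zero. They are therefore involutions in $PSL_2(\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$, and all involutions in this group are conjugate. So some conjugate of $\delta_4$ maps to $M$ and has plat closure $J$.

Since $(5,6)=(1,2)+4\,(1,1)$, Proposition \ref{prop:bands} and Lemma \ref{lem:trace} give $\gamma_4(T_{5,6}\# J)\le2$. Lemmas \ref{lem:OSS} and \ref{lem:values} give the reverse inequality, so $\gamma_4(T_{5,6}\# J)=2$.
\end{exmp}

\end{document}
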